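\documentclass[fleqn,a4paper]{article}
\usepackage{a4,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\bb}{\approx_{\mathrm b}}
\newcommand{\wb}{\approx_{\mathrm w}}
\newcommand{\rs}{\sqsubseteq}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\ssteps}{\twoheadrightarrow}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EXP}{\textup{\textsf{EXPTIME}}}
\newcommand{\PSP}{\textup{\textsf{PSPACE}}}
\newcommand{\no}[1]{\mathsf{not}_{#1}}

\begin{document}
\title{State Explosion without Communication\\
       in Branching and Weak Bisimulation Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
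\maketitle

\begin{abstract}
Strong bisimilarity of two interleavings of finite automata can be decided in
polynomial time, by decomposing the components. We prove that for branching
and weak bisimilarity the same problem is \EXP-complete, although the
components never communicate. Hardness holds for normed, divergence-free
automata over a fixed alphabet, and for every relation between branching
bisimilarity and weak ready similarity. The proof shows that the failure of
unique parallel decomposition lets independent components simulate a shared
memory. The problem is \PSP-complete if all cycles are self-loops, and
polynomial if no cycle carries a visible action.
\end{abstract}

\section{Introduction}\label{sec:intro}

The state space of a parallel composition is exponential in the number of its
components. The theory of parallel decomposition, initiated by Milner and
Moller \cite{MM93}, suggests a way around this: to decide whether
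\begin{equation}\label{eq:problem}
  P_1\parallel\cdots\parallel P_m \quad\text{is equivalent to}\quad
  Q_1\parallel\cdots\parallel Q_n ,
\end{equation}
factor each component and compare the factors. Groote and Moller \cite{GM92}
carried out this plan for strong bisimilarity. They decide \eqref{eq:problem}
in polynomial time when the components are finite automata and $\parallel$ is
pure interleaving.

If components may synchronise, no such algorithm exists. Laroussinie and
Schnoebelen \cite{LS00} proved that bisimilarity is then \EXP-complete. Sawa
and Jan\v{c}ar \cite{SJ09} extended the lower bound to all relations between
bisimilarity and trace inclusion, as conjectured by Rabinovich \cite{Rab97}.
For strong bisimilarity, then, the source of hardness is communication.

Verification usually calls for an equivalence that abstracts from internal
activity, such as branching or weak bisimilarity. Luttik \cite{Lut16} proved
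that finite behaviours decompose uniquely modulo both; the weak case goes back
to Moller \cite{Mol89}. Luttik also found two inequivalent normed processes $P$ and
$Q$, with three and two states, such that $P\parallel P$ and $P\parallel Q$ are
branching bisimilar. This example does not by itself rule out an efficient
algorithm. Unique decomposition fails for arbitrary finite automata modulo
strong bisimilarity too, and Groote and Moller's method copes with that. The
question is whether some refined theory of decomposition can do the same in
the presence of silent steps.

We show that none can. Modulo branching or weak bisimilarity, problem
\eqref{eq:problem} is \EXP-complete for pure interleaving, and so it is as hard
as with synchronisation. In particular, every algorithm needs time exponential
in the number of components, without any complexity-theoretic assumption. The
hard instances merely ask whether
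\[
  T\parallel R \quad\text{is equivalent to}\quad R ,
\]
where $T$ is one fixed automaton with two states. We also determine how the
complexity depends on the cycles of the components. For both equivalences the
answer is as follows.
\begin{center}
\begin{tabular}{ll}
  components & complexity of \eqref{eq:problem}\\ \hline
  no cycle carries a visible action & polynomial time\\
  all cycles are self-loops & \PSP-complete\\
  arbitrary & \EXP-complete
\end{tabular}
\end{center}
The first line is an easy consequence of \cite{Lut16}. The upper bounds in the
other two lines are routine, and our contribution is the matching lower bounds.

The idea comes from a closer look at Luttik's example. Suppose that a component
can hold a \emph{flag}, display it by a self-loop, and drop it silently. Up to
branching bisimilarity, it matters only whether \emph{some} component holds the
flag. Flags therefore behave as shared variables. No component can read such a
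variable, but the equivalence can: setting a flag makes no difference if
another component already provides it. We use this to enforce a protocol on
components that are entirely independent.

The closest earlier result is that of Muscholl and Walukiewicz \cite{MW08}, who
proved \EXP-hardness of \emph{simulation} by an interleaving. Like them, we
assign components to the tape cells of an alternating machine and let the
defending player escape after an irregular move. Their escape leads to a state
that simulates everything, which is of no use for a symmetric relation; indeed,
their systems have no silent steps, so bisimilarity is polynomial for them.
Our escape must instead make the two sides equivalent, as in the technique of
Defender's forcing \cite{JS08}. Concealing actions behind self-loops of a
parallel component is familiar from Srba's \PSP{} lower bound for weak
bisimilarity on Basic Parallel Processes (BPP) \cite{Srb03}, a model in which
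processes can be created dynamically. Processes that may vanish silently, and
whose relevance depends on their context, figure in the study of normed BPP
\cite{CHL11} and in lower bounds for sequential composition \cite{May05,YHH17}.
Since our instances are normed BPP, the \EXP{} lower bound applies to that
class too.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:sharing}
proves that flags are shared. Section~\ref{sec:game} characterises, by a game,
when a flag is redundant. Section~\ref{sec:main} encodes alternating machines
in this game and derives the main theorem. Section~\ref{sec:cycles} treats
components with restricted cycles, and Section~\ref{sec:conclusion} lists what
remains open.

\section{Interleavings of finite automata}\label{sec:prelim}

\paragraph{Automata}
An \emph{automaton} is a finite labelled transition system with an initial
state. A label is either a \emph{visible} action or the silent action $\tau$.
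A \emph{deadlock} is a state without outgoing transitions. An automaton is
\emph{normed} if every state can reach a deadlock, and \emph{divergence-free}
if it has no cycle of $\tau$-transitions.

The \emph{interleaving} $A_1\parallel\cdots\parallel A_n$ has tuples of states
as its states. Each of its transitions is a transition of one component, with
the same label, the other components standing still. As an input to an
algorithm, an interleaving is given by the list of its components.

\paragraph{Behavioural relations}
We write $s\ssteps t$ if $t$ is reachable from $s$ by zero or more
$\tau$-transitions. We write $s\step{(\alpha)}t$ if $s\step{\alpha}t$, or if
$\alpha=\tau$ and $s=t$. By $I(s)$ we denote the set of visible actions that
are enabled in some $t$ with $s\ssteps t$.

\begin{defn}[\cite{GW96,Mil89}]\label{def:relations}
Consider the following conditions on a relation $\cS$, for all $(s,t)\in\cS$
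and all transitions $s\step{\alpha}s'$:
\begin{itemize}
\item[(B)] $t\ssteps t''\step{(\alpha)}t'$ for some $t'',t'$ with
  $(s,t'')\in\cS$ and $(s',t')\in\cS$;
\item[(W)] $t\ssteps\cdot\step{(\alpha)}\cdot\ssteps t'$ for some $t'$ with
  $(s',t')\in\cS$.
\end{itemize}
A symmetric relation is a \emph{branching bisimulation} if it satisfies (B),
and a \emph{weak bisimulation} if it satisfies (W). The largest such relations
are \emph{branching bisimilarity} $\bb$ and \emph{weak bisimilarity} $\wb$.
\end{defn}

Both are equivalences (see \cite{Bas96} for $\bb$) and are preserved by
$\parallel$. Our lower bounds extend to the much coarser \emph{weak ready
similarity} $\rs$. This is the largest relation, not necessarily symmetric,
that satisfies (W) and relates $s$ to $t$ only if $I(s)=I(t)$. It is a
preorder, and
\[
  {\bb}\ \subseteq\ {\wb}\ \subseteq\ {\rs}.
\]
Automata are compared through their initial states.

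\begin{exmp}\label{exa:flag}
For a visible action $g$, let $T_g=g^{*}\tau.\nil$ be the automaton whose
initial state has a $g$-loop and a $\tau$-transition to a deadlock. Then
$T_g\parallel T_g\bb T_g$: the first $\tau$-transition on the left has no
observable effect, because the other copy retains the loop. If the deadlock is
replaced by a process $z.\nil$ that performs one visible action, this becomes
the equation
\[
  g^{*}\tau.z.\nil\parallel g^{*}\tau.z.\nil\ \bb\
  g^{*}\tau.z.\nil\parallel z.\nil ,
\]
which is the counterexample to unique decomposition in \cite{Lut16}.
\end{exmp}

\section{Silent steps provide shared memory}\label{sec:sharing}

We generalise Example~\ref{exa:flag} to automata that can set flags as well as
drop them. Fix a finite set $\Phi$ of visible actions, called \emph{flags}.

\begin{defn}\label{def:template}
A \emph{template} $\cX$ consists of a finite set of \emph{locations}, a set
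$o(x)\subseteq\Phi$ of flags \emph{offered} by each location $x$, and a finite
set of \emph{edges} $(x,\alpha,H,x')$. Here $x$ and $x'$ are locations,
$\alpha\notin\Phi$ is a visible action, and $H\subseteq\Phi$.

The transition system $\Fl(\cX)$ has the states $(x,F)$, with $x$ a location
and $F\subseteq\Phi$, and the transitions
\begin{alignat*}{2}
  &(x,F)\step{\alpha}(x',F\cup H)
     &&\qquad\text{for each edge $(x,\alpha,H,x')$;}\\
  &(x,F)\step{g}(x,F)
     &&\qquad\text{for $g\in F\cup o(x)$;}\\
  &(x,F)\step{\tau}(x,F\setminus\{g\})
     &&\qquad\text{for $g\in F$.}
\end{alignat*}
\end{defn}

We say that a transition of the first kind \emph{sets} $H$, and we call the
other two kinds \emph{loops} and \emph{drops}. Edges that differ at most in
$H$ are \emph{variants} of each other. Since silent steps only shrink $F$, the
system $\Fl(\cX)$ is divergence-free, and
\begin{equation}\label{eq:initials}
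  I(x,F)\cap\Phi=F\cup o(x).
\end{equation}

Templates can themselves be interleaved. The locations of $\cX\parallel\cY$
are the pairs $(x,y)$, with $o(x,y)=o(x)\cup o(y)$. Its edges are those of
either template, acting on the appropriate coordinate. A state of
$\Fl(\cX)\parallel\Fl(\cY)$ thus has two private sets of flags, whereas a
state of $\Fl(\cX\parallel\cY)$ has a single common one.

\begin{lem}[Sharing]\label{lem:sharing}
The state $((x,F),(y,G))$ of $\Fl(\cX)\parallel\Fl(\cY)$ is branching
bisimilar to the state $((x,y),F\cup G)$ of $\Fl(\cX\parallel\cY)$.
\end{lem}
\begin{proof}
We check that the symmetric relation consisting of all these pairs satisfies
(B). Related states have the same loops, and following the same edge from both
leads to related states. It remains to consider drops.

If a private copy of $g$ is dropped while the other component also holds $g$,
the union does not change, and the second state stays put. If it is the only
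copy, the second state drops $g$ too.

Conversely, suppose that $g$ is dropped from the common set. If $g\in F\cap G$,
the first state begins by dropping $g$ from $F$, which leaves the union
unchanged. In either case it then drops its only copy of $g$.
\end{proof}

By induction, the lemma extends to any number of templates. The automaton
$T_g$ is the state with $F=\{g\}$ for the template with one location, no
offers and no edges. Hence putting $T_g$ in parallel amounts to adding $g$ to
the common set of flags.

\section{Redundant flags and games}\label{sec:game}

We now construct templates for which it is hard to tell whether adding a flag
makes a difference. From here on, $\Phi$ is the disjoint union of a set
$\Gamma$ of \emph{guards} and a set $\Pi$ of \emph{pebbles}.

\paragraph{The game}
Let $X_0,\dots,X_n$ be disjoint finite sets of locations, each location $x$
offering a set $o(x)\subseteq\Phi$. A \emph{configuration} $C$ is an element of
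$X_0\times\cdots\times X_n$. We write $x\in C$ if $x$ is an entry of $C$, and
we put $o(C)=\bigcup_{x\in C}o(x)$. A \emph{move} is a triple $(x,N,x')$, where
$x\neq x'$ lie in the same $X_i$ and $N\subseteq\Phi$.

\begin{defn}\label{def:arena}
These data, together with a set of moves, form an \emph{arena} if every move
$(x,N,x')$ satisfies the following conditions:
\begin{itemize}
\item[(A1)] it is the only move from $x$ to $x'$;
\item[(A2)] neither $x$ nor $x'$ offers a guard in $N$;
\item[(A3)] every configuration containing $x$ offers at most one pebble in $N$.
\end{itemize}
\end{defn}

Two players, Attacker and Defender, play on positions $(C,\pi)$, with $C$ a
configuration and $\pi$ a pebble. If $\pi\notin o(C)$, Attacker has won.
Otherwise he selects a move $(x,N,x')$ that is \emph{legal}, meaning that
\[
  x\in C,\qquad \pi\in N,\qquad N\cap\Gamma\cap o(C)=\emptyset .
\]
Defender then selects a pebble $\pi'\in N$. The next position is $(C',\pi')$,
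where $C'$ is $C$ with $x$ replaced by $x'$. Defender wins if Attacker has to
select a move and none is legal, or if the play is infinite. This is a finite
reachability game. So from each position either Defender has a winning
strategy, or Attacker can force a win within a bounded number of rounds.

Legality is a global condition: a move of one component can be blocked by the
location of another. The templates that we are about to define impose no such
condition.

\paragraph{The templates}
Take three visible actions $a,b,c\notin\Phi$. Number the locations in
$X_0\cup\dots\cup X_n$ by distinct integers $k(x)\in\{1,\dots,K\}$, where $K$
is the number of these locations. The template $\cX_i$ has the locations of
$X_i$, and further locations $\langle i,0\rangle,\dots,\langle i,K\rangle$ that
offer nothing. Its edges are
\begin{alignat*}{2}
  &(x,a,H,x')
    &&\qquad\text{for each move $(x,N,x')$ in $X_i$ and each $H\not\supseteq N$;}\\
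  &(x,c,H,\langle i,k(x)\rangle)
    &&\qquad\text{for each $x\in X_i$ and each $H$;}\\
  &(\langle i,j\rangle,b,\emptyset,\langle i,j-1\rangle)
    &&\qquad\text{for $1\leq j\leq K$,}
\end{alignat*}
where $H$ ranges over subsets of $\Phi$. Thus a move may set any flags, as
long as it does not set all of $N$. The $b$- and $c$-edges make locations
observable and let components terminate.

For the rest of this section we work in
$\Fl(\cX_0\parallel\cdots\parallel\cX_n)$. The position $(C,\pi)$ stands for a
comparison of two states at $C$, of which only the first holds $\pi$. Suppose
that the first takes a move and sets $N\setminus\{\pi\}$, so that it holds all
of $N$. The second can acquire $\pi$, but only by omitting another member of
$N$. If the move is illegal, it omits a guard that is offered elsewhere, and
the following lemma shows that this costs nothing. If the move is legal, the
best it can do is choose which pebble to go without.

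\begin{lem}\label{lem:guard}
Let $C$ be any location of $\cX_0\parallel\cdots\parallel\cX_n$, and let
$g\in o(C)$ be a guard. Then $(C,F\cup\{g\})\bb(C,F)$ for all $F$.
\end{lem}
\begin{proof}
Let $\cS$ consist of the identity, the pairs in the statement with
$g\notin F$, and their inverses. We verify (B) for such a pair.

Any transition of $(C,F)$ is matched by dropping $g$ and then taking that same
transition.

Now consider a transition of $(C,F\cup\{g\})$. Loops can be copied, because
$g\in o(C)$. The drop of $g$ is matched by staying put, and other drops are
copied. Finally, let the transition follow an edge that leaves $x\in C$ and
sets $H$. If $g\notin o(x)$, then another component offers $g$ and continues
to do so, and following the same edge yields a pair in $\cS$. If $g\in o(x)$,
the edge is an $a$-edge or a $c$-edge, and it has a variant that sets
$H\cup\{g\}$. For an $a$-edge, this is because $g\notin N$ by (A2). Following
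that variant makes the two states identical.
\end{proof}

\begin{lem}\label{lem:defender}
If Defender wins from $(C,\pi)$, then $(C,F\cup\{\pi\})\bb(C,F)$ for all $F$.
\end{lem}
\begin{proof}
Let $\cS$ consist of $\bb$, the pairs in the statement with $\pi\notin F$, and
their inverses. Consider such a pair. Since Defender wins, we have
$\pi\in o(C)$. Hence the transitions of $(C,F)$, and the loops and drops of
$(C,F\cup\{\pi\})$, are matched exactly as in the previous proof.

Suppose that $(C,F\cup\{\pi\})$ follows an edge that sets $H$, and reaches
$(C',E)$, where $E=F\cup H\cup\{\pi\}$. As $C$ is a configuration, this is an
$a$-edge or a $c$-edge. If some variant sets $H\cup\{\pi\}$, then $(C,F)$
follows it and reaches $(C',E)$ as well.

Otherwise the edge belongs to a move $(x,N,x')$ with $N\setminus H=\{\pi\}$.
For every $g\in N$ there is then a variant that sets
$H_g=(H\cup\{\pi\})\setminus\{g\}$, so that
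\[
  (C,F)\step{a}(C',F\cup H_g)
  \qquad\text{and}\qquad
  E=(F\cup H_g)\cup\{g\}.
\]
It remains to choose $g$ such that $(C',E)$ and $(C',F\cup H_g)$ are related.
\begin{enumerate}
\item Suppose that the move is illegal at $(C,\pi)$. Since $x\in C$ and
  $\pi\in N$, some guard $g\in N$ is offered by $C$. By (A2) it is offered by
  an entry other than $x$, so $g\in o(C')$. The two states are branching
  bisimilar by Lemma~\ref{lem:guard}.
\item Suppose that the move is legal. Then there is a pebble $g\in N$ such that
  Defender wins from $(C',g)$. The two states are equal or related by the
  definition of $\cS$.\qedhere
\end{enumerate}
\end{proof}

For the converse, we first show that a move can only be answered by the same
move, even though all moves carry the label $a$.

\begin{lem}\label{lem:separate}
If $C$ and $D$ are configurations and $(C,F)\rs(D,G)$, then $C=D$.
\end{lem}
\begin{proof}
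Let $x\in C$. From $(C,F)$, follow a $c$-edge out of $x$ and then $k(x)$ edges
labelled $b$. This reaches a state $s$ with $b\notin I(s)$. A matching sequence
from $(D,G)$ follows a $c$-edge out of some $y\in D$, after which only that
component can perform $b$. It performs $b$ exactly $k(x)$ times and reaches a
state $t$ with $b\notin I(t)$. Hence $k(y)=k(x)$, and so $x=y\in D$.
\end{proof}

\begin{lem}\label{lem:attacker}
If Attacker wins from $(C,\pi)$ and $\pi\in F\setminus G$, then
$(C,F)\not\rs(C,G)$.
\end{lem}
\begin{proof}
We use induction on the least number of rounds in which Attacker can force a
win. Assume, for a contradiction, that $(C,F)\rs(C,G)$.

Let the first state drop all flags except $\pi$. The second can only respond
with drops, so $(C,\{\pi\})\rs(C,G_1)$ for some $G_1\subseteq G$. By
\eqref{eq:initials},
\[
  \{\pi\}\cup o(C)=G_1\cup o(C).
\]
As $\pi\notin G_1$, this gives $\pi\in o(C)$ and
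$G_1\subseteq o(C)\setminus\{\pi\}$. In particular Attacker has not won yet,
which settles the base case.

Let $(x,N,x')$ be the first move of a fastest winning strategy, and let $C'$
be the resulting configuration. Legality and (A3) give $N\cap o(C)=\{\pi\}$.
Therefore
\begin{equation}\label{eq:clean}
  N\cap G_1=\emptyset .
\end{equation}

By setting $N\setminus\{\pi\}$ we obtain a transition
$(C,\{\pi\})\step{a}(C',N)$. It is matched from $(C,G_1)$ by drops, one
$a$-edge, and further drops. These lead to a state $(D,G')$ with
$(C',N)\rs(D,G')$, where $D$ is a configuration. Lemma~\ref{lem:separate}
gives $D=C'$. So the matching edge leads from $x$ to $x'$, and by (A1) it
belongs to the same move. Consequently there is a $g\in N$ that it does not
set, and $g\notin G'$ by \eqref{eq:clean}.

If $g$ is a guard, then $g\notin o(C)$ by legality and $g\notin o(x')$ by
(A2). Hence $g\notin o(C')$, so $g$ lies in $I(C',N)$ but not in $I(C',G')$.
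If $g$ is a pebble, then Attacker wins from $(C',g)$ in fewer rounds, and the
induction hypothesis applies because $g\in N\setminus G'$. Both cases
contradict $(C',N)\rs(C',G')$.
\end{proof}

We can now return to automata with private flags.

\begin{prop}\label{prop:reduction}
Let $C=(x_0,\dots,x_n)$ be a configuration of an arena and let $\pi$ be a
pebble. Let $A_i$ be $\Fl(\cX_i)$ with initial state $(x_i,\emptyset)$, and put
$R=A_0\parallel\cdots\parallel A_n$.
\begin{enumerate}
\item If Defender wins from $(C,\pi)$, then $T_\pi\parallel R\bb R$.
\item If Attacker wins from $(C,\pi)$, then $T_\pi\parallel R\not\rs R$.
\end{enumerate}
The $A_i$ are normed and divergence-free. For fixed $\Phi$, they can be
computed from the arena and $C$ in polynomial time.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:sharing}, we have $R\bb(C,\emptyset)$ and
$T_\pi\parallel R\bb(C,\{\pi\})$. The two claims follow from
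Lemmas~\ref{lem:defender} and~\ref{lem:attacker}, since $\rs$ is transitive and
contains $\bb$. Every state of $A_i$ reaches the deadlock
$(\langle i,0\rangle,\emptyset)$ by $c$- and $b$-edges followed by drops.
Finally, $A_i$ has $2^{|\Phi|}(|X_i|+K+1)$ states, and its transitions are
given explicitly.
\end{proof}

\section{Comparing interleavings takes exponential time}\label{sec:main}

It remains to show that the game is hard for a fixed set of flags.

\paragraph{Alternating machines}
We use alternating Turing machines with tape alphabet $\{0,1\}$ and a cyclic
tape of $n$ cells. A \emph{command} is a pair
$\kappa=(\beta,e)\in\{0,1\}\times\{-1,+1\}$, which writes $\beta$ and moves the
head by $e$. There is one accepting state $q_{\mathrm{acc}}$. Every other state
$q$ is existential or universal. For each scanned symbol $\sigma$ it has two
instructions $\delta_0(q,\sigma)$ and $\delta_1(q,\sigma)$, possibly equal,
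each consisting of a new state and a command. The machine accepts if the
existential player can force it into $q_{\mathrm{acc}}$. Rejecting states are
modelled by running forever.

By \cite{CKS81}, every language in \EXP{} is accepted by an alternating machine
in polynomial space, and every language in $\mathsf{DTIME}(2^{O(m)})$ in space
$O(m)$. After coding symbols in binary, such a machine has the above form. The
number $n$ is polynomial, respectively linear, in the length $m$ of the input,
and the initial tape is computable in polynomial time.

\paragraph{The arena}
There are three pebbles, $p$, $p_0$ and $p_1$. There are nine guards:
$\mathsf{ready}$, $\mathsf{done}$, $\mathsf{busy}$, a guard $\no{\sigma}$ for
each of the two symbols, and a guard $\no{\kappa}$ for each of the four
commands. We write $W$ for the set of the last four.

For $1\leq i\leq n$, the set $X_i$ describes the $i$th cell. Its locations
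record the symbol $\sigma$ in the cell and the position $h\in\mathbb{Z}_n$ of
the cell relative to the head; we suppress the index $i$. The set $X_0$
describes the finite control. The locations and their offers are as follows,
where $q\neq q_{\mathrm{acc}}$ and $j\in\{0,1\}$.
\begin{center}
\begin{tabular}{lll}
  & location & offers\\ \hline
  cell & $\mathit{Ready}(h,\sigma)$
       & $\mathsf{ready}$, and also $\no{1-\sigma}$ if $h=0$\\
       & $\mathit{Done}(h,\sigma,\kappa)$ & $\mathsf{done}$\\ \hline
  control & $\mathit{Idle}(q_{\mathrm{acc}})$ & $W$\\
       & $\mathit{Idle}(q)$ & $W\cup\{p\}$\\
       & $\mathit{Fork}(q,\sigma)$, $q$ universal & $W\cup\{p_0,p_1\}$\\
       & $\mathit{Issue}(q,\sigma,j)$
       & $(W\setminus\{\no{\kappa}\})\cup\{\mathsf{busy},p\}$,
         where $\delta_j(q,\sigma)=(q',\kappa)$
\end{tabular}
\end{center}
The moves $(x,N,x')$ are listed in the next table. In its first line
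$\kappa=(\beta,e)$, and $\sigma'$ is $\beta$ if $h=0$ and $\sigma$ otherwise.
\begin{center}
\begin{tabular}{llll}
  $x$ & $N$ & $x'$ & \\ \hline
  $\mathit{Ready}(h,\sigma)$ & $\{p,\no{\kappa}\}$
    & $\mathit{Done}(h-e,\sigma',\kappa)$ & \\
  $\mathit{Done}(h,\sigma,\kappa)$ & $\{p,\mathsf{busy}\}$
    & $\mathit{Ready}(h,\sigma)$ & \\ \hline
  $\mathit{Idle}(q)$ & $\{p,\mathsf{done},\no{\sigma}\}$
    & $\mathit{Issue}(q,\sigma,j)$ & $q$ existential\\
  $\mathit{Idle}(q)$ & $\{p,p_0,p_1,\mathsf{done},\no{\sigma}\}$
    & $\mathit{Fork}(q,\sigma)$ & $q$ universal\\
  $\mathit{Fork}(q,\sigma)$ & $\{p,p_j\}$
    & $\mathit{Issue}(q,\sigma,j)$ & \\
  $\mathit{Issue}(q,\sigma,j)$ & $\{p,\mathsf{ready}\}$
    & $\mathit{Idle}(q')$ & $\delta_j(q,\sigma)=(q',\kappa)$
\end{tabular}
\end{center}

Condition (A1) can be read off the table. Condition (A2) holds because the
guards in cell moves are offered only by the control, and those in control
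moves only by cells. For (A3), note that cells offer no pebbles and that only
two kinds of move involve more than one pebble. A move into $\mathit{Fork}$
starts at a location whose only pebble is $p$. A move out of $\mathit{Fork}$
involves $p$ and $p_j$, of which its source offers only $p_j$.

A configuration of the arena \emph{represents} a machine configuration with
state $q$ if the control is at $\mathit{Idle}(q)$ and every cell, whether at a
$\mathit{Ready}$ or a $\mathit{Done}$ location, records its correct symbol and
relative position.

\begin{lem}\label{lem:machine}
Suppose that $C$ represents a machine configuration. Then Attacker wins from
$(C,p)$ if and only if the machine accepts from that configuration.
\end{lem}
\begin{proof}
Let the control be at $\mathit{Idle}(q)$. If $q=q_{\mathrm{acc}}$, then
$p\notin o(C)$ and Attacker has won. Otherwise the play passes through three
stages. Except where stated, the only pebble in a move is $p$, so that Defender
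has no choice.

\emph{Reading.} The control offers all of $W$, so no cell at $\mathit{Ready}$
has a legal move. It does not offer $\mathsf{busy}$, so each cell at
$\mathit{Done}$ can return to $\mathit{Ready}$. The guard $\mathsf{done}$
blocks the control until all cells have done so. At that point $\no{1-\sigma}$
is offered and $\no{\sigma}$ is not, where $\sigma$ is the scanned symbol. The
legal moves are now exactly the control moves for this $\sigma$.

\emph{Choosing.} If $q$ is existential, Attacker moves to
$\mathit{Issue}(q,\sigma,j)$ for a $j$ of his choice. If $q$ is universal, he
must move to $\mathit{Fork}(q,\sigma)$. Defender loses at once if she selects
$p$, so we may assume that she selects some $p_j$. The only legal move then
leads to $\mathit{Issue}(q,\sigma,j)$. There she must select $p$, as $p_j$ is
no longer offered.

\emph{Writing.} Let $\delta_j(q,\sigma)=(q',\kappa)$. The only member of $W$
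that is not offered is $\no{\kappa}$. So each cell at $\mathit{Ready}$ has
exactly one legal move, which updates it according to $\kappa$. Afterwards the
cell is blocked by $\mathsf{busy}$. The guard $\mathsf{ready}$ blocks the
control until every cell has moved. Then the only legal move leads to
$\mathit{Idle}(q')$, and the resulting configuration represents the $j$th
successor of the machine configuration.

Each stage is finite. Attacker is never stuck, and unless Defender makes one of
the two immediately losing choices, he wins precisely on reaching
$\mathit{Idle}(q_{\mathrm{acc}})$. The game is therefore the acceptance game of
the machine, with Attacker as the existential player.
\end{proof}

Applying Proposition~\ref{prop:reduction} to a configuration that represents
the initial machine configuration, we obtain our main result. The visible
actions used are the twelve flags and $a$, $b$, $c$.

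\begin{thm}\label{thm:main}
For every language $L\in\EXP$ there is a polynomial-time algorithm that maps a
word $w$ to an interleaving $R$ of normed, divergence-free automata, over a
fixed set of fifteen visible actions, such that
\[
  w\notin L\ \Longrightarrow\ T_p\parallel R\bb R,
  \qquad\qquad
  w\in L\ \Longrightarrow\ T_p\parallel R\not\rs R .
\]
\end{thm}

\begin{cor}\label{cor:complete}
Every relation between $\bb$ and $\rs$ is \EXP-hard on interleavings of finite
automata. Branching and weak bisimilarity are \EXP-complete.
\end{cor}
\begin{proof}
Hardness follows from Theorem~\ref{thm:main}, since \EXP{} is closed under
complement. For membership, construct both interleavings explicitly and apply
the polynomial-time algorithms for finite systems \cite{GV90,KS90}.
\end{proof}

The interval contains delay bisimilarity and $\eta$-bisimilarity. Since the
instances are divergence-free, the lower bound also holds for the
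divergence-preserving versions of all four bisimilarities.

\begin{cor}\label{cor:time}
There is a constant $\lambda>1$ such that no relation between $\bb$ and $\rs$
can be decided in deterministic time $\lambda^{\ell}\cdot S^{O(1)}$ on inputs
of size $S$ with $\ell$ components in total.
\end{cor}
\begin{proof}
By the time hierarchy theorem, there is a language $L$ in
$\mathsf{DTIME}(2^{2m})\setminus\mathsf{DTIME}(2^{m})$. For this $L$ and inputs
of length $m\geq1$, our construction has size polynomial in $m$ and at most
$dm$ components, for some constant $d$. With $\lambda=2^{1/(2d)}$, an algorithm
as described would decide $L$ in time $2^{m/2}m^{O(1)}$, a contradiction.
\end{proof}

\section{Components with restricted cycles}\label{sec:cycles}

The automata of Theorem~\ref{thm:main} have long cycles, while the calculus of
\cite{Lut16} admits only self-loops. We now show that self-loops already make
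the problem intractable, and that it becomes tractable once visible cycles are
excluded altogether. Throughout, $\approx$ denotes either $\bb$ or $\wb$.

\paragraph{Self-loops}
Call an automaton \emph{almost acyclic} if deleting its self-loops leaves an
acyclic graph.

\begin{thm}\label{thm:pspace}
On interleavings of almost acyclic automata, $\bb$ and $\wb$ are \PSP-complete.
Every relation between $\bb$ and $\rs$ is \PSP-hard, even if the automata are
also normed and divergence-free and the alphabet is fixed.
\end{thm}
\begin{proof}
A language in \PSP{} is accepted by an alternating machine within a polynomial
number $M$ of steps \cite{CKS81}. Give every location of the arena in
Section~\ref{sec:main} a counter with values $0,\dots,M$, initially $0$.
Increment it on the moves from $\mathit{Ready}$ to $\mathit{Done}$ and from
$\mathit{Issue}$ to $\mathit{Idle}$, and omit the moves that would exceed $M$.
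The result is again an arena. By the proof of Lemma~\ref{lem:machine}, Attacker
wins exactly if acceptance can be forced within $M$ steps. Every cycle of the
original moves contains an incrementing move, so the new templates are acyclic.
A drop keeps the location and shrinks the set of flags. Hence the automata of
Proposition~\ref{prop:reduction} are almost acyclic, which proves hardness.

For the upper bound, let $|s|$ be the length of a longest path without
self-loops from a state $s$ of an interleaving. This number is bounded by the
input size. Consider condition (B), or (W), for $(s,t)$ and for $(t,s)$. Every
pair that it mentions is one of these two, or a pair $(s',t')$ with
$|s'|+|t'|<|s|+|t|$. We claim that $s\approx t$ if and only if the condition
holds when $s$ and $t$ are deemed related and the smaller pairs are evaluated
by $\approx$. Necessity is clear. For sufficiency, note that adding $(s,t)$ and
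$(t,s)$ to $\approx$ then yields a bisimulation.

This gives a recursive procedure of polynomial depth. Each call enumerates
states of polynomial length and tests $\ssteps$ componentwise, so polynomial
space suffices.
\end{proof}

\paragraph{Excluding silent termination}
The automaton $T_p$ can terminate silently, whereas the processes in Luttik's
counterexample cannot. A normed automaton is \emph{totally normed} if no
$\tau$-transition leads to a deadlock.

\begin{prop}\label{prop:total}
The lower bound of Theorem~\ref{thm:pspace} also holds for totally normed
automata.
\end{prop}
\begin{proof}
Extend the states in Definition~\ref{def:template} to triples $(x,F,r)$ with an
integer $r\geq|F|$. Let $a$- and $c$-edges increase $r$ by $|\Phi|$, and let
$b$-edges, loops and drops preserve it. For a new visible action $z$, add the
transitions
\[
  (x,F,r)\step{z}(x,F,r-1)\qquad\text{if $r>|F|$.}
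\]
Components start with $r=0$, and we keep only reachable states. For the acyclic
templates of Theorem~\ref{thm:pspace}, the value of $r$ is polynomially
bounded, and the automata remain normed, divergence-free and almost acyclic. A
deadlock has $r=0$, whereas the target of a drop has $r\geq1$. So they are
totally normed.

In Lemma~\ref{lem:sharing}, take the common value of $r$ to be the sum of the
private ones. If a component enables $z$, then so does the common state.
Conversely, if the common state enables $z$, first drop duplicate flags, which
preserves the relation. The private sets are then disjoint, so some component
has $r>|F|$ and can perform $z$.

In Lemmas~\ref{lem:guard} and~\ref{lem:defender}, relate states with equal $r$.
The only new case is a $z$-transition of the state with more flags, and the
other state can copy it. The proofs of Lemmas~\ref{lem:separate}
and~\ref{lem:attacker} never use $z$, and they apply for arbitrary values of
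$r$. Thus Proposition~\ref{prop:reduction} holds for the comparison of
$p^{*}\tau.z.\nil\parallel R$ with $z.\nil\parallel R$.
\end{proof}

\paragraph{Bounded components}
An automaton is \emph{bounded} if none of its cycles contains a visible action.
The \emph{depth} of a state is then the largest number of visible actions on a
path from it. Depth is invariant under $\approx$ and additive under
$\parallel$, and a state has depth $0$ exactly if it is equivalent to a
deadlock. A state of positive depth is \emph{indecomposable} if it is not
equivalent to an interleaving of two states of positive depth.

We use the main result of \cite{Lut16}: modulo $\bb$, and also modulo $\wb$,
every bounded process is an interleaving of indecomposables, and these are
unique up to order and equivalence. That result is stated for process
expressions. It applies here because contracting $\tau$-cycles and unfolding
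turns a bounded automaton into a branching bisimilar finite tree. With it, the
strategy of \cite{GM92} goes through.

\begin{prop}\label{prop:bounded}
On interleavings of bounded automata, $\bb$ and $\wb$ are decidable in
polynomial time.
\end{prop}
\begin{proof}
Let $s$ be a state of a component, and suppose that $s\approx U\parallel V$.
By running $V$ to a state of depth $0$, we see that $U$ is equivalent to a
state reachable from $s$. The same holds for $V$. Hence a state $s$ of positive
depth is decomposable if and only if $s\approx u\parallel v$ for two states
$u,v$ of positive depth in the same automaton. Each of these polynomially many
tests concerns a system of quadratic size, and so takes polynomial time
\cite{GV90,KS90}.

Proceeding by increasing depth, we thus compute for every state a decomposition
into indecomposable states. The number of factors is at most the depth. Collect
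the factors of the initial states on each side of \eqref{eq:problem}, and
identify equivalent factors. By uniqueness, the two sides are equivalent
exactly if the resulting multisets agree.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Modulo branching and weak bisimilarity, independent finite automata are as hard
to compare as communicating ones. The failure of unique decomposition for
normed behaviour therefore cannot be repaired by a better notion of normal
form: by Corollary~\ref{cor:time}, no canonical form for interleavings is
computable in polynomial time. Likewise, unless $\mathsf{NP}=\EXP$, no sound
proof system with efficiently checkable proofs can prove all valid instances of
\eqref{eq:problem} by proofs of polynomial size.

We leave two questions open. The first is the exact complexity for totally
normed automata with arbitrary cycles. Proposition~\ref{prop:total} places it
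between \PSP{} and \EXP{}, but the counter $r$ in its proof is unbounded on
cyclic templates. The second is whether the interval in
Corollary~\ref{cor:complete} can be extended to weak trace inclusion, which
would give a counterpart of \cite{SJ09} without communication. Our proof of
Lemma~\ref{lem:attacker} uses the equality of enabled actions to make the
second state drop its old flags, and trace inclusion does not provide this.

\end{document}
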